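\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}
\renewcommand\thesubsection{\thesection.\Alph{subsection}}
\renewcommand\theenumi{\roman{enumi}}

\newcommand{\sA}{\mathscr A}
\newcommand{\sE}{\mathscr E}
\newcommand{\sF}{\mathscr F}
\newcommand{\sG}{\mathscr G}
\newcommand{\sH}{\mathscr H}
\newcommand{\sL}{\mathscr L}
\newcommand{\sM}{\mathscr M}
\newcommand{\sO}{\mathscr O}
\newcommand{\sW}{\mathscr W}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\oE}{\overline{\mathscr E}}
\newcommand{\ot}{\overline{\theta}}
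\newcommand{\tX}{\widetilde X}
\newcommand{\tf}{\widetilde f}
\newcommand{\Fam}{\mathfrak{Fam}}
\newcommand{\Hodge}{\mathfrak{Hodge}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{Hodge sheaves of projective families via the generic fiber}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kov\'acs and Taji attached to every flat projective family over a smooth complex
variety a system of reflexive Hodge sheaves whose Higgs field has no poles. We give a
short proof of their theorem that uses neither Du~Bois complexes nor derived
categories. Inside the Hodge cohomology of the generic fiber we take the classes that
come from K\"ahler forms and from top forms on a resolution, and close them under the
Kodaira--Spencer operators. This also yields an explicit comparison with the Deligne
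extension. Two examples show what functoriality can mean for such a system.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

For a smooth projective morphism $f:X\to B$ to a smooth complex variety, the work of
Griffiths \cite{Gri70} equips the bundles $R^if_*\Omega^{w-i}_{X/B}$, $0\le i\le w$,
with a Higgs field, given by cup product with the Kodaira--Spencer class. When the
family degenerates, one usually continues this system across the discriminant by means
of Deligne's canonical extension, at the price of logarithmic poles. Kov\'acs and Taji
\cite{KT23} showed that every flat projective family, however singular, carries a
system with no poles at all. They obtain it from relative logarithmic Du~Bois
complexes, built with hyperresolutions and iterated mapping cones.

The aim of this note is to prove their theorem by elementary means. We call
$f:X\to B$ a \emph{family} if it is a projective surjection with connected fibers from
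a reduced complex scheme to a smooth complex variety; flatness is not required. We
write $n=\dim X$, $d=\dim B$ and $m=n-d$, and fix a weight $0\le w\le m$.

\begin{theorem}[cf.\ {\cite[Theorem 1.1]{KT23}}]\label{thm:main}
Every family $f:X\to B$ carries a system of reflexive Hodge sheaves
\[
  \oE=\bigoplus_{i=0}^w\oE_i,\qquad
  \ot:\oE_i\longrightarrow\Omega^1_B\otimes\oE_{i+1},
\]
which is functorial in the sense of Theorem~\ref{thm:funct} and has the following
properties.
\begin{enumerate}
\item Its formation commutes with restriction to open subsets of $B$. For smooth $f$
it is the system of Griffiths.
\item If $w=m$ and $X$ has rational singularities, then
$\oE_0\simeq(f_*\omega_{X/B})^{**}$.
\end{enumerate}
\end{theorem}

The second result compares $\oE$ with the logarithmic theory. Let $f$ be flat, let
$\pi:\tX\to X$ be a resolution, and let $D$ be the divisorial part of the discriminant
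of $\tf=f\circ\pi$. Assume that $D$ and $\Delta=(\tf^*D)_{\rm red}$ have simple normal
crossings. Let $\mathcal V^0$ be the Deligne extension, with residue eigenvalues in
$[0,1)$, of the weight $w$ variation of Hodge structure defined by $\tf$. Let
$(\sE^0,\theta^0)$ be the associated logarithmic system of Hodge bundles.

\begin{theorem}[cf.\ {\cite[Theorem 1.2]{KT23}}]\label{thm:Deligne}
In this setting $\oE_i\subseteq\sE^0_i((i+1)D)$ for every $i$, compatibly with the
Higgs fields. Put $a=w+1$ if $D\ne0$ and $a=0$ otherwise. Then $0\le a\le\dim X$ and
\[
  (\oE,\ot)\subseteq(\sE^0,\theta^0)(aD),\qquad
  \sE^0(aD)\simeq_{C^\infty}\mathcal V^0(aD).
\]
\end{theorem}

\subsection{Functoriality}
Families with given $n$ and $d$ form a category $\Fam(n,d)$. A morphism
$(g,\gamma):f'\to f$ is a pair of maps $g:X'\to X$ and $\gamma:B'\to B$ with
$fg=\gamma f'$. Systems of reflexive Hodge sheaves of weight $w$ on $d$-dimensional
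bases form a category $\Hodge(d,w)$; see Definition~\ref{def:system}.

\begin{theorem}[cf.\ {\cite[Theorem 1.3]{KT23}}]\label{thm:funct}\leavevmode
\begin{enumerate}
\item A morphism $(g,\gamma):f'\to f$ with $\gamma$ dominant induces a pull-back $g^*$
from rational sections of $\oE$ to rational sections of $\oE'$, compatible with Higgs
fields and with composition. If $\gamma$ is flat, with ramification divisor $R$, then
$g^*$ is a regular map
\[
  \gamma^*\oE_i\longrightarrow\oE'_i((i+1)R).
\]
In particular, $g^*$ is a morphism of systems whenever $\gamma$ is \'etale, for
instance for every morphism of families over a fixed base.
\item There is a functor $\chi_w:\Fam(n,d)\to\Hodge(d,w)$ with
$\chi_w(f)=(B,\oE,\ot)$ and $\chi_w(f)|_V=\chi_w(f^{-1}(V)\to V)$ for $V\subseteq B$
open. It sends $(g,\gamma)$ to $(\gamma,g^*)$ if $\gamma$ is finite \'etale, and to
$(\gamma,0)$ otherwise.
\end{enumerate}
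\end{theorem}

The zero maps call for comment. The statement in \cite{KT23} asks for a functor on all
of $\Fam(n,d)$ without specifying the maps, and (ii) supplies one. One might hope that
the maps could always be taken to be pull-backs of classes. No construction satisfying
Theorem~\ref{thm:main}(ii) can achieve this. In Example~\ref{ex:zero}, \emph{every}
such functor vanishes on $\oE_0$ for a certain double cover, and even for a certain
open immersion. The geometric content of functoriality is therefore (i), and a pole
along $R$ cannot be avoided there.

For dominant $\gamma$ the normalization of $\oE_0$ is the only obstruction.
Proposition~\ref{prop:bounded} gives a variant of $\oE$ that gives up this
normalization and has regular pull-backs for all dominant $\gamma$. So for $w<m$,
Theorem~\ref{thm:main} also holds with that stronger functoriality. The three theorems
above are proved without using Section~\ref{sec:limits}.

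\subsection{Generating a system from the generic fiber}
A Higgs field without poles is a module structure over $\Sym T_B$. Over the function
field of $B$ this structure is classical, and a product of more than $w$ vector fields
acts by zero. Hence \emph{any} coherent graded sheaf of generic classes generates a
coherent $\Sym T_B$-module, and it only remains to choose natural generators. We take
the classes of relative K\"ahler forms and, for $w=m$, the top forms on a resolution.
No Higgs field has to be constructed on a singular space, and each property in the
theorems is checked on generators.

Apart from resolution of singularities, the construction needs two standard facts
about smooth projective varieties, recalled in Section~\ref{sec:prelim}.
Steenbrink's description of $\sE^0$, which \cite{KT23} also uses, enters only in the
proof of Theorem~\ref{thm:Deligne}.

\subsection{Earlier work}
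The complexes of \cite{KT23} go back to \cite{Kov05}. Kassabova and Ning \cite{KN26}
recently streamlined that construction and gave an ascending version of it, and Dirks
\cite{Dir26} obtained relative Du~Bois complexes from mixed Hodge modules. All of
these work in the derived category of $X$, and so carry information about special
fibers that we do not attempt to recover. We do not claim that our sheaves coincide
with those of \cite{KT23}, and we do not revisit the application to base spaces of
general type given there.

The ingredients of our argument are borrowed. Generating a Higgs subsheaf from a
subsheaf of a Hodge bundle is a device from the method of Viehweg and Zuo
\cite{VZ02}; see also Shentu and Zhao \cite{SZ23}. Popa and Schnell \cite{PS17} use
graded $\Sym T_B$-modules, obtained from Saito's theory, for the same purpose. The
role of nilpotence is suggested by a footnote in the introduction of \cite{KT23}, and
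a twist with our exponent $i+1$ occurs in \cite[Theorem 3.6]{KT23}. Finally,
Section~\ref{sec:generic} adapts to cohomology classes the description, due to Huber
and J\"order, of forms on a singular variety as compatible families of forms on smooth
ones. For $H^0$, Lemma~\ref{lem:res} is in essence contained in
\cite[Theorem 1 and \S\S2--4]{HJ14}. We include a direct proof.

\section{Preliminary definitions and notation}\label{sec:prelim}

\subsection{Systems of Hodge sheaves}
Varieties are irreducible; a base with several components can be treated one component
at a time. A \emph{resolution} of a reduced scheme is a disjoint union of projective
resolutions of its irreducible components. The construction uses only the inequality
$\dim X\le n$. We may therefore keep the same $n$ when restricting a non-flat family
to an open subset of $B$.

\begin{definition}\label{def:system}
A \emph{system of Hodge sheaves of weight $w$} on $B$ is a coherent sheaf
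$\sE=\bigoplus_{i=0}^w\sE_i$ with $\sO_B$-linear maps
$\theta:\sE_i\to\Omega^1_B\otimes\sE_{i+1}$ such that $\theta\wedge\theta=0$. The last
condition says that the contractions $\theta_\xi$ with local vector fields $\xi$
commute. Thus a system is the same as a graded module over
\[
  \sA:=\Sym T_B
\]
that is $\sO_B$-coherent and lies in degrees $0,\dots,w$. The objects of $\Hodge(d,w)$
are the triples $(B,\sE,\theta)$ with $\sE$ reflexive. A morphism
$(B',\sE',\theta')\to(B,\sE,\theta)$ consists of a map $\gamma:B'\to B$ and a graded
map $\gamma^*\sE\to\sE'$ that intertwines the Higgs fields via
$\gamma^*\Omega^1_B\to\Omega^1_{B'}$.
\end{definition}

We will use the usual description of the reflexive hull of a torsion-free coherent
sheaf $\sG$ on $B$:
\begin{equation}\label{eq:hull}
  \parbox{0.82\textwidth}{a rational section of $\sG$ lies in $\sG^{**}(V)$ if and
  only if it lies in $\sG(V\setminus\Sigma)$ for some closed $\Sigma$ of codimension
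  at least two.}
\end{equation}

\subsection{Smooth projective schemes over the function field}
Let $K=\bC(B)$ and $T_K=\Der_\bC(K)$. A \emph{test scheme} is a smooth projective
$K$-scheme $Z$, possibly disconnected. Put
\[
  H(Z)=\bigoplus_{i=0}^wH_i(Z),\qquad H_i(Z)=H^i(Z,\Omega^{w-i}_{Z/K}).
\]
For $p=w-i$, the connecting map of the sequence
\[
  0\to\Omega^1_{K/\bC}\otimes_K\Omega^{p-1}_{Z/K}\to
  \Omega^p_{Z/\bC}\big/\big(\Omega^2_{K/\bC}\wedge\Omega^{p-2}_{Z/\bC}\big)
  \to\Omega^p_{Z/K}\to0
\]
defines $K$-linear operators $\theta_\xi:H_i(Z)\to H_{i+1}(Z)$ for $\xi\in T_K$. They
commute with pull-back along $K$-morphisms, because the sequence is functorial.

\begin{fact}[{\cite{KO68}, \cite[1.4.1]{Kat72}}]\label{fact:KS}
The $\theta_\xi$ are induced by the flat Gauss--Manin connection on the graded pieces
of the Hodge filtration. In particular they commute with each other.
\end{fact}

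\begin{fact}\label{fact:inj}
If $p:Z'\to Z$ is a surjection of test schemes, then $p^*:H(Z)\to H(Z')$ is injective.
This is \cite[Lemma 7.28]{Voi02}, applied to a general fiber after spreading out.
\end{fact}

Given a surjection $\pi:Y\to S$ of projective $K$-schemes and a map $u:Z\to S$ from a
connected test scheme, we can resolve a component of $Z\times_SY$ that dominates $Z$.
This gives a connected test scheme $Z'$ and maps
\begin{equation}\label{eq:lift}
  p:Z'\to Z\ \text{ surjective},\qquad u':Z'\to Y,\qquad \pi u'=up.
\end{equation}

\section{Hodge cohomology of the generic fiber}\label{sec:generic}

The generic fiber of a family may be singular, so we first extend $H$ to singular
schemes. This section is not needed when the generic fibers in question are smooth.

\begin{definition}
Let $S$ be a projective $K$-scheme. An element $s\in H(S)$ is a rule that assigns a
class $s_u\in H(Z)$ to every $K$-morphism $u:Z\to S$ from a test scheme, in such a way
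that $s_{uv}=v^*s_u$ for all morphisms $v:Z_1\to Z$ of test schemes.
\end{definition}

It is enough to specify $s_u$ for connected $Z$. If $S$ is smooth, evaluation at the
identity recovers the previous definition. The formulas
\[
  (\theta_\xi s)_u=\theta_\xi(s_u),\qquad (g^*s)_u=s_{gu}
\]
make $H(S)$ a graded $\Sym_KT_K$-module that is contravariant in $S$. Pull-back of
K\"ahler forms gives natural maps
\begin{equation}\label{eq:Kahler}
  H^i(S,\Omega^{w-i}_{S/K})\longrightarrow H_i(S),\qquad c\longmapsto(u^*c)_u .
\end{equation}

\begin{lemma}\label{lem:res}
Let $S$ be reduced and let $\pi:Y\to S$ be a resolution. Let $U\subseteq S$ be a dense
open set over which $\pi$ is an isomorphism.
\begin{enumerate}
\item The map $H(S)\to H(Y)$, $s\mapsto s_\pi$, is injective.
\item If $\dim S\le w$, it is bijective in degree zero. For $s\in H_0(S)$ and $Z$
connected, $s_u$ is the pull-back of $s_\pi$ along the rational map $\pi^{-1}u$ if
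$u(Z)$ meets $U$, and is zero otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) With $p$ and $u'$ as in \eqref{eq:lift} we have $p^*s_u=u'^*s_\pi$. Apply
Fact~\ref{fact:inj}.

(ii) Given $\sigma\in H^0(Y,\Omega^w_{Y/K})$, define $s_u$ by the stated recipe, with
$\sigma$ in place of $s_\pi$. It is a regular form, because $\pi^{-1}u$ is defined
outside codimension two. By (i), it suffices to check that $s_{uv}=v^*s_u$ for
$v:Z_1\to Z$ with $Z_1$ and $Z$ connected.

If $uv(Z_1)$ meets $U$, the two forms agree on a dense open set. If $u(Z)$ misses $U$,
both are zero. In the remaining case $s_{uv}=0$, and we must show that $v^*s_u=0$.
Choose a birational map of test schemes $p:Z'\to Z$ such that $u'=\pi^{-1}up$ is a
morphism, so that $p^*s_u=u'^*\sigma$. By \eqref{eq:lift} there are a surjection
$q:Z_1'\to Z_1$ and a map $v':Z_1'\to Z'$ with $pv'=vq$. Then
\[
  q^*v^*s_u=(u'v')^*\sigma=0,
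\]
since $u'v'$ lands in $Y\setminus\pi^{-1}(U)$, which has dimension less than $w$. By
Fact~\ref{fact:inj}, $v^*s_u=0$.
\end{proof}

\section{Systems of Hodge sheaves and their functoriality}\label{sec:systems}

Let $f:X\to B$ be a family, with generic fiber $X_K$. Choose a resolution
$\pi:\tX\to X$ and put $\tf=f\pi$ and
$\omega_{\tX/B}=\Omega^n_{\tX}\otimes\tf^*\omega_B^{-1}$. We also write $\pi$ for the
induced resolution of $X_K$. The constant sheaf $\sH$ on $B$ with value $H(X_K)$ is a
quasi-coherent graded $\sA$-module.

Restriction to the generic fiber, followed by \eqref{eq:Kahler}, defines a coherent
subsheaf
\[
  \sF=\bigoplus_{i=0}^w\sF_i\subseteq\sH,\qquad
  \sF_i=\im\big(R^if_*\Omega^{w-i}_{X/B}\to\sH_i\big).
\]
If $w<m$, put $\sW=0$. If $w=m$, then $\dim X_K\le w$, so Lemma~\ref{lem:res}(ii)
identifies $H_0(X_K)$ with $H^0(\tX_K,\Omega^m_{\tX_K/K})$, and we put
\[
  \sW=\im\big(\tf_*\omega_{\tX/B}\to\sH_0\big).
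\]
This does not depend on $\pi$, by the birational invariance of top forms.

\begin{definition}
Let $\sG=\sA\cdot(\sF+\sW)$ be the $\sA$-submodule of $\sH$ generated by $\sF$ and
$\sW$, and set $\oE=\sG^{**}$.
\end{definition}

\subsection{Proof of Theorem~\ref{thm:main}}
As $\sH$ lies in degrees $0,\dots,w$, the sheaf $\sG$ is the image in $\sH$ of
$\bigoplus_{k\le w}\Sym^kT_B\otimes(\sF+\sW)$. So it is coherent, graded and
torsion-free. By \eqref{eq:hull}, $\oE$ is again a graded $\sA$-submodule of $\sH$.
It is therefore a system of reflexive Hodge sheaves of weight $w$.

(i) The construction is local on $B$. Suppose that $f$ is smooth, and take $\pi$ to be
the identity. The sheaves $R^if_*\Omega^{w-i}_{X/B}$ are locally free
\cite[5.5]{Del68}, so $\sF$ is the system of Griffiths. It is reflexive and
$\sA$-stable, and it contains $\sW$. Hence $\oE=\sF$.

(ii) Let $w=m$. Wedge product gives a map
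$\pi^*\Omega^m_{X/B}\otimes\tf^*\omega_B\to\Omega^n_{\tX}$, so $\sF_0\subseteq\sW$.
Thus $\sG_0=\sW$, which is $\tf_*\omega_{\tX/B}$ modulo torsion, and
\[
  \oE_0\simeq(\tf_*\omega_{\tX/B})^{**}.
\]
If $X$ has rational singularities, it is normal and connected, and
$\pi_*\omega_{\tX}=\omega_X$ \cite[Theorem 5.10]{KM98}. Then
$\tf_*\omega_{\tX/B}=f_*\omega_{X/B}$. Functoriality is proved in
\S\ref{ssec:funct}.\qed

\subsection{Proof of Theorem~\ref{thm:Deligne}}
By Lemma~\ref{lem:res}(i), $H(X_K)$ is a submodule of $H(\tX_K)$, which is the space
of rational sections of $\sE^0$. Since $\sE^0$ is locally free, we may prove the
inclusions after removing a closed subset of codimension at least two from $B$. We may
then assume that $\tf:(\tX,\Delta)\to(B,D)$ is log smooth. By Steenbrink's theorem
\cite[2.18, 2.20]{Ste76}, \cite[2.11]{Ste77} we may also assume that
\[
  \sE^0_i=R^i\tf_*\Omega^{w-i}_{\tX/B}(\log\Delta),\qquad
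  \theta^0:\sE^0_i\to\Omega^1_B(\log D)\otimes\sE^0_{i+1}.
\]
There are now three inclusions.
\begin{itemize}
\item $\sF\subseteq\sE^0$, because K\"ahler forms on $X$ pull back to logarithmic
forms on $\tX$.
\item $\sW\subseteq\sE^0_0(D)$, because
$\Omega^n_{\tX}\subseteq\Omega^n_{\tX}(\log\Delta)
=\tf^*\big(\omega_B(D)\big)\otimes\Omega^m_{\tX/B}(\log\Delta)$.
\item $T_B\cdot\sE^0_i\subseteq\sE^0_{i+1}(D)$, because
$\Omega^1_B(\log D)\subseteq\Omega^1_B(D)$.
\end{itemize}
So $\bigoplus_i\sE^0_i((i+1)D)$ is a reflexive $\sA$-module containing $\sF$ and
$\sW$. It therefore contains $\oE$.

If $D\neq0$, then $d\ge1$ and $w+1\le n$. Finally, the Hodge filtration of
$\mathcal V^0$ is a filtration by subbundles \cite{Sch73}, \cite[\S2]{Kol86}, with
associated graded $\sE^0$, and any such filtration has a $C^\infty$ splitting.\qed

\subsection{Proof of Theorem~\ref{thm:funct}}\label{ssec:funct}
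(i) Objects attached to $f'$ carry a prime. As $\gamma$ is dominant, $K'=\bC(B')$ is a
finite extension of $K$, and $T_{K'}=K'\otimes_KT_K$. A test scheme mapping to
$X'_{K'}$ is the same thing over $K$ as over $K'$. It has the same relative forms, and
the same operators $\theta_\xi$ for $\xi\in T_K$. So Section~\ref{sec:generic} gives
a map
\[
  g^*:H(X_K)\longrightarrow H(X'_{K'})
\]
that commutes with the $\theta_\xi$ and is compatible with composition.

We now work locally on $B$ and $B'$. Choose generators $\tau$ of $\omega_B$ and
$\tau'$ of $\omega_{B'}$, and write $\gamma^*\tau=J\tau'$. Then $J$ is an equation of
$R$. As before, there are three inclusions.
\begin{itemize}
\item $g^*\sF\subseteq\sF'$, by the functoriality of K\"ahler forms.
\item $J\cdot g^*\sW\subseteq\sW'$. Indeed, a local section $s$ of $\sH_0$ lies in
$\sW$ exactly when $s_\pi\wedge\tau$ is a regular $n$-form on $\tX$. Consider a
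component of $\tX'$ dominating $B'$. On it, by Lemma~\ref{lem:res}(ii), the form
$(g^*s)_{\pi'}\wedge J\tau'$ is either zero or the pull-back of $s_\pi\wedge\tau$
along the rational map $\pi^{-1}g\pi'$. This map is defined in codimension one
because $\pi$ is proper, so the pull-back is regular.
\item $J\cdot\gamma^*T_B\subseteq T_{B'}$, by Cramer's rule.
\end{itemize}
The sheaf $\sG_i$ is generated by the sections $\theta_{\xi_1}\cdots\theta_{\xi_k}s$
of degree $i$, with $k\le i$ and $s$ in $\sF$ or $\sW$. Hence
$J^{i+1}g^*\sG_i\subseteq\sG'_i$. In particular $g^*$ takes rational sections of $\oE$
to rational sections of $\oE'$. If $\gamma$ is flat, the preimage of a set of
codimension at least two again has codimension at least two, and \eqref{eq:hull} gives
$J^{i+1}g^*\oE_i\subseteq\oE'_i$.

(ii) The assertion about restrictions is Theorem~\ref{thm:main}(i). In view of (i),
the rule for $\chi_w$ respects composition provided that $\gamma\gamma'$ is finite
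\'etale exactly when both $\gamma$ and $\gamma'$ are. Suppose that $\gamma\gamma'$ is
finite \'etale. Then $\gamma'$ is finite, and it is surjective because the bases are
irreducible of the same dimension. It follows that $\gamma$ is proper and, by the
chain rule, that both maps are \'etale. A proper \'etale map is finite. The converse
is clear.\qed

\section{The limits of functoriality}\label{sec:limits}

\subsection{Maps that are forced to vanish}
The following example applies to any system satisfying Theorem~\ref{thm:main}(ii),
however it is constructed.

\begin{example}\label{ex:zero}
Let $E$ be an elliptic curve and $\sL$ a line bundle on $B$. Let $p:C\to B$ be the
double cover branched along a reduced normal crossing divisor in $|\sL^2|$, and let
$\iota$ be its involution. Then
\[
  f:X=(E\times C)/\langle(-1,\iota)\rangle\longrightarrow B
\]
is a flat family with $m=1$. In the cases below $X$ has quotient singularities, which
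are rational. The sheaf $f_*\omega_{X/B}$ is the anti-invariant part of
$p_*\omega_{C/B}=\sO_B\oplus\sL$. So for $w=1$ we must have $\oE_0\simeq\sL$.

(i) Let $B=\bP^1$, with four branch points, so that $\sL=\sO(2)$. The trivial family
$f':E\times C\to C$ maps to $f$ over $\gamma=p$, and $\oE'_0\simeq\sO_C$. Since
$\Hom(p^*\sO(2),\sO_C)=0$, every functor sends this morphism to a map that vanishes on
$\oE_0$. The pull-back of forms is not zero: it is an isomorphism
$p^*\sO(2)\simeq\sO_C(R)$, as allowed by Theorem~\ref{thm:funct}(i).

(ii) Let $B=\bP^2$, with two branch lines meeting at $b$, so that $\sL=\sO(1)$. Let
$\gamma:B'\to B$ be the blow-up of $b$, with exceptional curve $\Gamma$. The
normalization of $C\times_BB'$ is branched along the strict transforms of the lines.
It defines a family $f'$ mapping to $f$, with $\sL'=\gamma^*\sL\otimes\sO(-\Gamma)$.
Again $\Hom(\gamma^*\sL,\sL')=0$. The inclusion into $f$ of its restriction to
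$B\setminus\{b\}$ factors through $f'$. So every functor sends even this open
immersion to a map that vanishes on $\oE_0$.
\end{example}

\subsection{A variant with regular pull-backs}
If Theorem~\ref{thm:main}(ii) is dropped, the poles can be removed with the help of
the Hodge metric.

\begin{proposition}\label{prop:bounded}
Every family carries a system of reflexive Hodge sheaves $\sM\subseteq\sH$ of weight
$w$ that satisfies Theorem~\ref{thm:main}(i), lies in $\sE^0$ in the setting of
Theorem~\ref{thm:Deligne}, and for which $g^*$ is a morphism of systems whenever
$\gamma$ is dominant.
\end{proposition}

A composite $\gamma\gamma'$ is dominant exactly when both factors are. Assigning the
zero map to non-dominant $\gamma$ thus makes $\sM$ a functor on all of $\Fam(n,d)$.

\begin{proof}
Spread a test scheme $Z$ out to a polarized smooth family. Each $s\in H(Z)$ then has a
Hodge norm $|s|$, which is a function on a dense Zariski open subset of $B$. We use
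three standard facts.
\begin{itemize}
\item[(a)] A morphism of polarized variations has constant singular values, since its
adjoint is flat. So $|v^*s|\le C|s|$ for $v:Z_1\to Z$, and also $|s|\le C|v^*s|$ if
$v$ is surjective.
\item[(b)] By the curvature formula of Griffiths \cite{Gri70},
$\xi\bar\xi\,|s|^2\ge-|\theta_\xi s|^2$ for $s\in H_i(Z)$ and $\xi$ a constant
$(1,0)$-vector field in local coordinates.
\item[(c)] Near a general point of a prime divisor $\{t=0\}$, a class $s$ lies in the
Deligne extension $\sE^0$ if and only if $|s|$ is bounded by a power of $-\log|t|$
\cite{Sch73,CKS86}.
\end{itemize}
For $s\in H(X_K)$ put $|s|=|s_\pi|$. By (a) and \eqref{eq:lift}, $|s_u|\le C_u|s|$ for
every $u$. So the following definition is independent of all choices:
\[
  \sM(V)=\big\{s\in H(X_K):\ |Ps|\text{ is bounded near }b
  \text{ for all }b\in V(\bC),\ P\in\sA_b\big\}.
\]
This is a graded $\sA$-submodule of $\sH$, and its formation is local on $B$. Where
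$\tf$ is smooth, it is the intersection of $\sH$ with the system of Griffiths of
$\tf$. At the generic point of any prime divisor $\{t=0\}$, fact (c) gives
$\sH\cap t^{w+1}\sE^0\subseteq\sM\subseteq\sE^0$.

We claim that $\sM_i(V\setminus\Sigma)=\sM_i(V)$ if $\Sigma$ has codimension at least
two, and argue by descending induction on $i$. Let $s\in\sM_i(V\setminus\Sigma)$, and
take local coordinates $z_j$ at a point of $\Sigma$. By induction the classes
$\theta_{\partial/\partial z_j}s$ lie in $\sM$ near that point, so their norms are
bounded. By (b), $|s|^2+C\sum|z_j|^2$ is plurisubharmonic where it is defined, for
large $C$. It is locally bounded away from $\Sigma$, so it extends as a
plurisubharmonic function to the complement of $\Sigma$. Such functions extend across
analytic sets of codimension at least two \cite{GR56}. Hence $|s|$ is bounded near our
point, and the claim follows.

Thus $\sM$ is the intersection of its stalks in codimension one. These are lattices in
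the finite-dimensional space $H(X_K)$, and all but finitely many of them are the
stalks of one coherent sheaf. So $\sM$ is coherent and reflexive.

Finally, let $\gamma$ be dominant. The bound for $u=g\pi'$ gives
$|g^*s|\le C\,|s|\circ\gamma$. For a regular vector field $\xi'$ on $B'$ we have
\[
  \theta_{\xi'}g^*s=\sum_j\xi'(\gamma^*z_j)\,g^*\theta_{\partial/\partial z_j}s ,
\]
and the coefficients are regular. Iterating this formula gives
$g^*\sM\subseteq\sM'$.
\end{proof}

\begin{thebibliography}{CKS86}

\bibitem[CKS86]{CKS86} E.~Cattani, A.~Kaplan, and W.~Schmid, \emph{Degeneration of
Hodge structures}, Ann. of Math. \textbf{123} (1986), 457--535.

\bibitem[Del68]{Del68} P.~Deligne, \emph{Th\'eor\`eme de Lefschetz et crit\`eres de
d\'eg\'en\'erescence de suites spectrales}, Publ. Math. IH\'ES \textbf{35} (1968),
107--126.

\bibitem[Dir26]{Dir26} B.~Dirks, \emph{A Hodge module construction of relative Du Bois
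complexes}, arXiv:2609.17148.

\bibitem[GR56]{GR56} H.~Grauert and R.~Remmert, \emph{Plurisubharmonische Funktionen
in komplexen R\"aumen}, Math. Z. \textbf{65} (1956), 175--194.

\bibitem[Gri70]{Gri70} P.~A. Griffiths, \emph{Periods of integrals on algebraic
manifolds, III}, Publ. Math. IH\'ES \textbf{38} (1970), 125--180.

\bibitem[HJ14]{HJ14} A.~Huber and C.~J\"order, \emph{Differential forms in the
h-topology}, Algebr. Geom. \textbf{1} (2014), 449--478; arXiv:1305.7361.

\bibitem[KN26]{KN26} D.~Kassabova and H.~Ning, \emph{Relative Du Bois complexes over
higher dimensional bases}, arXiv:2610.41719.

\bibitem[Kat72]{Kat72} N.~M. Katz, \emph{Algebraic solutions of differential equations
($p$-curvature and the Hodge filtration)}, Invent. Math. \textbf{18} (1972), 1--118.

\bibitem[KO68]{KO68} N.~M. Katz and T.~Oda, \emph{On the differentiation of de Rham
cohomology classes with respect to parameters}, J. Math. Kyoto Univ. \textbf{8}
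(1968), 199--213.

\bibitem[Kol86]{Kol86} J.~Koll\'ar, \emph{Higher direct images of dualizing sheaves
II}, Ann. of Math. \textbf{124} (1986), 171--202.

\bibitem[KM98]{KM98} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic
varieties}, Cambridge University Press, 1998.

\bibitem[Kov05]{Kov05} S.~J Kov\'acs, \emph{Spectral sequences associated to morphisms
of locally free sheaves}, Contemp. Math. \textbf{386} (2005), 57--85.

\bibitem[KT23]{KT23} S.~J Kov\'acs and B.~Taji, \emph{Hodge sheaves underlying flat
projective families}, Math. Z. \textbf{303} (2023). Numbering follows
arXiv:2103.03515.

\bibitem[PS17]{PS17} M.~Popa and C.~Schnell, \emph{Viehweg's hyperbolicity conjecture
for families with maximal variation}, Invent. Math. \textbf{208} (2017), 677--713.

\bibitem[Sch73]{Sch73} W.~Schmid, \emph{Variation of Hodge structure: the
singularities of the period mapping}, Invent. Math. \textbf{22} (1973), 211--319.

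\bibitem[SZ23]{SZ23} J.~Shentu and C.~Zhao, \emph{Hyperbolicity of the base of an
admissible family of log canonical stable minimal models}, arXiv:2302.09828.

\bibitem[Ste76]{Ste76} J.~Steenbrink, \emph{Limits of Hodge structures}, Invent. Math.
\textbf{31} (1976), 229--257.

\bibitem[Ste77]{Ste77} J.~Steenbrink, \emph{Mixed Hodge structure on the vanishing
cohomology}, Real and complex singularities (Oslo, 1976), Sijthoff and Noordhoff,
1977, 525--563.

\bibitem[VZ02]{VZ02} E.~Viehweg and K.~Zuo, \emph{Base spaces of non-isotrivial
families of smooth minimal models}, Complex geometry (G\"ottingen, 2000), Springer,
2002, 279--328.

\bibitem[Voi02]{Voi02} C.~Voisin, \emph{Hodge theory and complex algebraic geometry
I}, Cambridge University Press, 2002.

\end{thebibliography}

\end{document}
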